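\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=3cm, right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cond}{\operatorname{cond}}
\DeclareMathOperator*{\res}{res}
\newcommand{\bs}{\backslash}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\newcommand{\IP}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
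\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title{Spectral reciprocity without contour shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Nunes' reciprocity formula for the moment of $L(s,\Pi\times\pi)L(w,\pi)$ over a number field, including the central point, the description of the weights and the bound for the polar terms. Subtracting the constant terms along two opposite unipotent subgroups makes the spectral expansion converge inside the critical strip. Neither the continuous spectrum nor the local weights then need to be continued analytically.
\end{abstract}

\maketitle

\section{Introduction}

A spectral reciprocity formula is an exact identity between two weighted averages of $L$-values over families of automorphic representations. The prototype is due to Motohashi \cite{Mot}. The one that concerns us was found by Blomer and Khan \cite{BK}. For a fixed form $\Pi$ on $\GL(3)$ over $\Qq$ and coprime integers $q$ and $\ell$, it has the shape
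$$
\sum_{\pi\text{ of level }q}L(s,\Pi\times\pi)L(w,\pi)\lambda_\pi(\ell)\ \rightsquigarrow\ \sum_{\pi\text{ of level }\ell}L(s',\Pi\times\pi)L(w',\pi)\lambda_\pi(q),
$$
where
\begin{equation}\label{dual}
s'=\tfrac12(1+w-s),\qquad w'=\tfrac12(3s+w-1).
\end{equation}
Their proof uses the Kuznetsov and Voronoi formulae. After work of Zacharias \cite{Zac} on a related identity, Nunes \cite{N} obtained a version over any number field, for cuspidal $\Pi$, from the Weyl symmetry of a torus period on $\GL(3)$. His method was extended to higher rank by Jana and Nunes \cite{JN} and by Miao \cite{Miao}. Yang \cite{Yang} has given a Fourier-analytic treatment which also covers Eisenstein series $\Pi$.

The proofs in \cite{N,JN,Yang} establish the identity far to the right and then continue it to the central point. In \cite{N} this is the expensive step. The integral over the continuous spectrum is moved to a contour avoiding the zeros of Hecke $L$-functions. For this the local weights are continued to non-unitary representations, by means of an explicit orthonormal basis of oldforms and \cite[Lemma 14]{BK}. The resulting residue is then estimated separately.

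In this article we remove that step. Let $\phi$ be a cusp form or a unitary Eisenstein series on $\PGL(2)$, and let $\phi^+$ and $\phi^-$ be its constant terms along the upper and lower unipotent subgroups. For $0<\Ree(w)<1$, the Hecke zeta integral of $\phi$ equals the \emph{absolutely convergent} integral
$$
\int_{F^\times\bs\Aa^\times}(\phi-\phi^+-\phi^-)\sm{y&\\&1}|y|^{w-\frac12}\dd^\times y.
$$
So we can integrate the spectral expansion term by term at the central point itself. The residue is replaced by a second constant term. This is a Weyl translate of the first one, and one local lemma bounds both. Since the weights are now needed only for unitary representations, they can be estimated without orthogonalizing the oldforms.

Subtracting the asymptotics at both ends of a Mellin integral is a classical device, as in M\"untz's formula \cite[\S2.11]{Tit}. From \cite{N} we keep the period and its symmetry, the test vectors, the computation at the twisting places and the unfolding of the degenerate term. All of these are proved again below. Boisseau \cite{Boi} expands the $\GL(n)\times\GL(n+1)$ period by shifting contours, and our Proposition \ref{expansion} is a form of the case $n=1$. Yang \cite{Yang} also expresses his residual terms as integrals of the initial form, so Proposition \ref{residue} should be compared with his work. Our contribution is the route to the formula, not the formula.

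\subsection{Statement of results}

Let $F$ be a number field of absolute discriminant $d_F$. Let $\Pi$ be a cuspidal automorphic representation of $\GL(3)$ over $F$ with trivial central character, as in \cite[\S\S5, 7]{N}, and let $\Phi=\otimes_v\Phi_v\in\Pi$ be a smooth vector. We write $\check\Phi$ for its right translate by the permutation matrix of $(2\,3)$. The moment under study is
\begin{equation}\label{M}
\mc M_{s,w}(\Phi):=d_F^{3s+w-2}\int\frac{\Lambda(s,\Pi\times\pi)\Lambda(w,\pi)}{\Lambda^*(1,\Ad,\pi)}H(\pi)\dd\pi.
\end{equation}
Here $\int\dd\pi$ is the sum over the cuspidal spectrum of $\PGL(2)$ plus the integral over its continuous spectrum, as in \eqref{dpi}. The weight $H$ depends on $(s,w,\Phi)$ and is defined in \eqref{H}. The symbol $\Lambda$ denotes a product of $L$-factors over all places, and the star denotes a leading Laurent coefficient.

For a function $f$ on $\PGL_2(F)\bs\PGL_2(\Aa)$, or for one of its constant terms $f^\pm$, put
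$$
I(w,f):=\int_{F^\times\bs\Aa^\times}f\sm{y&\\&1}|y|^{w-\frac12}\dd^\times y.
$$
The two degenerate terms are
\begin{equation}\label{D}
\mc D^\pm_{s,w}(\Phi):=2d_F^{3/2}I\big(w,(\mc A_s\Phi)^\pm\big),\quad\text{where}\quad
\mc A_s\Phi(h):=\int_{F^\times\bs\Aa^\times}\Phi\sm{uh&\\&1}|\det (uh)|^{s-\frac12}\dd^\times u.
\end{equation}

\begin{thm}\label{main}
Let $s,w\in\Cc$ and let $s',w'$ be given by \eqref{dual}.
\begin{enumerate}[(i)]
\item If $\Ree(w),\Ree(w')>1$, then
$$(\mc M+\mc D^+)_{s,w}(\Phi)=(\mc M+\mc D^+)_{s',w'}(\check\Phi).$$
\item If $0<\Ree(w),\Ree(w')<1$, then
$$(\mc M+\mc D^++\mc D^-)_{s,w}(\Phi)=(\mc M+\mc D^++\mc D^-)_{s',w'}(\check\Phi).$$
\end{enumerate}
In both cases the moments converge absolutely.
\end{thm}

Part (i) is \cite[Theorem 1.1]{N} with an explicit range. Versions of part (ii) with residues in place of $\mc D^-$ are in \cite{JN,Yang}.

\subsection*{Spectral reciprocity at the central point}

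Suppose now that $\Pi$ is everywhere unramified, and let $\theta\ge0$ be such that its Satake parameters at each finite place $v$ have modulus at most $p_v^\theta$, where $p_v$ is the residue cardinality. For coprime ideals $\mf q,\mf l$ let $\Phi^{\mf q,\mf l}$ be the vector of Section \ref{local}. We show there that for $\Ree(s),\Ree(w)\ge\frac12$ its weight is
\begin{equation}\label{weight}
H(\pi)=\delta_\infty(\pi)\,\frac{\widehat\lambda_\pi(\mf l,w)}{(N\mf l)^w}\,\frac{\varphi(\mf q)}{(N\mf q)^2}\,h_{\mf q}(s,w;\Pi,\pi),\qquad
\widehat\lambda_\pi(\mf l,w):=\sum_{\mf{ab}=\mf l}\frac{\mu(\mf a)\lambda_\pi(\mf b)}{(N\mf a)^w}.
\end{equation}
Here $\varphi$ is Euler's function, $\delta_\infty$ is the indicator function of the representations unramified at infinity, and
\begin{equation}\label{hq}
h_{\mf q}=0\ \text{ if }\cond(\pi)\nmid\mf q,\qquad h_{\mf q}=1\ \text{ if }\cond(\pi)=\mf q,\qquad h_{\mf q}\ll_\epsilon(N\mf q)^{\theta+\epsilon}\ \text{ always}.
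\end{equation}
We write $\mc M_0(\Pi,s,w,\mf q,\mf l):=\mc M_{s,w}(\Phi^{\mf q,\mf l})$ for the moment with this weight.

Let $G(\tau)$ be the integrand of \eqref{M}, including the power of $d_F$, at $\pi=|\cdot|^\tau\boxplus|\cdot|^{-\tau}$. The residual term of \cite{N} is
\begin{equation}\label{R}
\mc R_{s,w}(\Phi):=\res_{\tau=1-w}G(\tau)-\res_{\tau=w-1}G(\tau).
\end{equation}
The residues are taken for generic $w$ and extended by continuity, which gives the value used at $w=\frac12$ in \cite[\S10.1]{N}. The following is \cite[Theorem 1.2]{N}.

\begin{thm}\label{central}
Let $\Pi$ be everywhere unramified, let $\mf q,\mf l$ be coprime ideals and put $\Phi=\Phi^{\mf q,\mf l}$. If $\frac12\le\Ree(s)\le\Ree(w)<\frac34$, then
$$
\mc M_0(\Pi,s,w,\mf q,\mf l)=\mc N_0+\mc M_0(\Pi,s',w',\mf l,\mf q),
$$
where
$$
\mc N_0:=(\mc D^++\mc R)_{s',w'}(\check\Phi)-(\mc D^++\mc R)_{s,w}(\Phi)\ll_{s,w,\epsilon}\min(N\mf q,N\mf l)^{\theta-1+\epsilon}.
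$$
\end{thm}

\begin{rmk}
Our $\mc M$, $\mc D^+$ and $\mc R$ are the terms $\mc M$, $\mc D$ and $\mc R$ of \cite{N} multiplied by $d_F^{3s+w-2}$. This factor is $1$ for $F=\Qq$ and at the central point. It is not invariant under \eqref{dual}, so it is needed in general. It is produced by Propositions 5.1 and 6.1 of the arXiv version of \cite{N}, but is omitted from the theorems stated there.
\end{rmk}

\subsection*{Plan of the paper}
Sections \ref{notations}--\ref{whittaker} fix notation and state the standard facts that we use. Section \ref{abstract} contains the Weyl symmetry. Section \ref{spectral} contains the main step and the proof of Theorem \ref{main}. We compute the weights in Section \ref{local}, bound the degenerate terms in Section \ref{degenerate} and deduce Theorem \ref{central} in Section \ref{conclusion}.

\section{Notations}\label{notations}

\subsection*{Fields and characters}
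At a finite place $v$ we write $\mf o_v$, $\mf m_v$ and $\varpi_v$ for the ring of integers, its maximal ideal and a uniformizer. Let $\xi_F=\prod_v\zeta_v$ be the completed zeta function and $\psi$ the standard character of $F\bs\Aa$. Fix an idele $\delta$ which generates the different and is $1$ at infinity. Then $|\delta|=d_F^{-1}$, and $\psi_v^0(x):=\psi_v(x/\delta_v)$ has conductor $\mf o_v$ for all finite $v$. For $r\in\Rr$, let $y_r$ be the idele with archimedean components $\exp(r/[F:\Qq])$ and finite components $1$. An idele class character is \emph{normalized} if it is trivial on all $y_r$. Implied constants may depend on $F$ and $\Pi$.

\subsection*{Groups}
In $\GL(2)$ put $n(x)=\sm{1&x\\&1}$, $a(y)=\sm{y&\\&1}$ and $\sigma=\sm{&1\\1&}$. Let $N\subset B$ be the upper unipotent and Borel subgroups, $K=\prod_vK_v$ the standard maximal compact subgroup, and $\X=\PGL_2(F)\bs\PGL_2(\Aa)$. In $\GL(3)$ let $u_{ij}(x)$ be the elementary unipotent matrices and $\sigma_{ij}$ the matrices of the transpositions. Groups act on functions by right translation, so $\check\Phi=\sigma_{23}\Phi$.

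For $f$ on $\X$ the constant terms are
$$
f^+(g)=\int_{F\bs\Aa}f(n(x)g)\dd x,\qquad f^-(g)=\int_{F\bs\Aa}f({}^tn(x)g)\dd x=f^+(\sigma g).
$$
Since $\sigma a(y)=a(y^{-1})\sigma$ in $\PGL(2)$, we have
\begin{equation}\label{flip}
f(a(y))=f(a(y^{-1})\sigma),\qquad f^-(a(y))=f^+(a(y^{-1})\sigma).
\end{equation}

\subsection*{Measures}
These agree with \cite{N}. The measure $\mathrm dx$ is self-dual for $\psi$. The measure $\mathrm d^\times y_v$ gives $\mf o_v^\times$ volume $1$ for finite $v$, and is $\zeta_v(1)\,\mathrm dy_v/|y_v|$ at infinity. Then $F^\times\bs\Aa^\times_{(1)}$ has volume $V:=d_F^{1/2}\xi_F^*(1)$. On $\GL(2)$ we use $\mathrm d^\times u\dd x\,|y|^{-1}\mathrm d^\times y\dd k$ in the coordinates $u\,n(x)a(y)k$, with $\vol(K_v)=1$.

\section{Preliminaries on automorphic representations}\label{prelim}

\subsection{Eisenstein series}
For an idele class character $\chi$, let $\pi(\chi)=\chi\boxplus\chi^{-1}$. We identify a section $e$ of the induced representation with its restriction to $K$, and write $E(e,\chi)$ for its Eisenstein series. With $M(\chi)$ the intertwining operator, we have
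\begin{equation}\label{const}
E(e,\chi)^+(a(y)k)=|y|^{1/2}\big(\chi(y)\,e(k)+\chi^{-1}(y)\,M(\chi)e(k)\big).
\end{equation}
For unitary $\chi$ we use the norm $\|E(e,\chi)\|^2:=2V\int_K|e|^2$. Cusp forms carry the norm of $L^2(\X)$.

\subsection{Spectral decomposition}
With $\omega$ running over the normalized characters, put
\begin{equation}\label{dpi}
\int c(\pi)\dd\pi:=\sum_{\pi\text{ cuspidal}}c(\pi)+\sum_\omega\int_{\Rr}c\big(\pi(\omega|\cdot|^{it})\big)\frac{\mathrm dt}{2\pi}.
\end{equation}
For each $\pi$, choose orthonormal bases of the $\pi_v$ adapted to the $K_v$-types, and let $\mc B(\pi)$ be their tensor product. In the Eisenstein case we take the sections independent of $t$. We abbreviate $\int\sum_{\phi\in\mc B(\pi)}\cdots\dd\pi$ to $\int\cdots\dd\phi$.

Let $\mc S_0$ be the space of smooth functions on $\X$ which decay rapidly with all their derivatives and are orthogonal to the one-dimensional representations. The spectral theorem (\cite{GJ}, \cite[\S2.2]{MV}) says that for $f\in\mc S_0$ we have, pointwise,
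\begin{equation}\label{specthm}
f=\int\IP{f,\phi}\,\phi\dd\phi,\qquad \IP{f,\phi}:=\int_\X f\overline\phi.
\end{equation}
Moreover $\int|\IP{f,\phi}|^2\dd\phi=\|f\|_2^2$, and the adjoint map $c\mapsto\int c(\phi)\phi\dd\phi$ has $L^2$-norm at most $1$.

\subsection{Sobolev estimates}\label{sobolev}
Let $\Delta=1-\sum_iX_i^2$, where $(X_i)$ is a basis of the Lie algebra of $\PGL_2(F\otimes\Rr)$, orthonormal for the Cartan inner product. This elliptic operator is a combination of $1$ and the Casimir operators of the groups $\PGL_2(F_v)$ and $K_v$, so every $\phi\in\mc B(\pi)$ is an eigenfunction of it.

Let $h$ be smooth on $\X$ and invariant under a fixed open subgroup of $\prod_{v<\infty}K_v$. By Sobolev's inequality, a given derivative of $h$ is $O(\|\Delta^mh\|_2)$ on a given compact set, if $m$ is large. We also use the approximation by the constant term: for every $A$ there is $m$ such that
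\begin{equation}\label{approx}
(h-h^+)(a(y)k)\ll_A|y|^{-A}\|\Delta^mh\|_2\qquad(|y|\ge1,\ k\in K).
\end{equation}
Indeed, a ball of fixed radius about $n(x)a(y)k$ covers its image in $\X$ at most $O(|y|)$ times. Hence each derivative of $h$ is $O(|y|^{1/2}\|\Delta^mh\|_2)$ there, and one integrates by parts in the Fourier expansion in $x$; see \cite[Lemma I.2.10]{MW}.

\section{Whittaker models and periods}\label{whittaker}

The facts in this section belong to standard Rankin--Selberg theory; see \cite{Cog}.

\subsection{Zeta integrals}
Global Whittaker functions are taken with respect to $\psi$ and local ones with respect to $\psi_v^0$. For factorable $\Phi\in\Pi$ and $\phi\in\pi$ we thus write
$$
W_\Phi(g)=\prod_vW_{\Phi_v}(\diag(\delta_v^2,\delta_v,1)g_v),\qquad W_\phi(h)=\prod_vW_{\phi_v}(a(\delta_v)h_v).
$$
The local zeta integrals are
\begin{align*}
\Psi_v(s,W_{\Phi_v},\overline W)&=\int_{N(F_v)\bs\GL_2(F_v)}W_{\Phi_v}\sm{h&\\&1}\overline{W(h)}\,|\det h|^{s-\frac12}\dd h,\\
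\Psi_v(w,W)&=\int_{F_v^\times}W(a(y))|y|^{w-\frac12}\dd^\times y.
\end{align*}
Their quotients by $L(s,\Pi_v\times\pi_v)$ and $L(w,\pi_v)$ are entire. (Note that $\overline{\pi}_v\simeq\pi_v$.) The cusp form $\Phi$ has the expansion
\begin{equation}\label{fourier}
\Phi(g)=\sum_{\gamma\in N(F)\bs\GL_2(F)}W_\Phi\big(\sm{\gamma&\\&1}g\big).
\end{equation}
Unfolding gives, for $\Ree(s)$ and $\Ree(w)$ large,
\begin{align}
\IP{\mc A_s\Phi,\phi}&=\int_{N(\Aa)\bs\GL_2(\Aa)}W_\Phi\sm{h&\\&1}\overline{W_\phi(h)}\,|\det h|^{s-\frac12}\dd h=d_F^{3s-\frac52}\prod_v\Psi_v(s,W_{\Phi_v},\overline{W_{\phi_v}}),\label{RS}\\
Z(w,\phi)&:=I(w,\phi-\phi^+)=d_F^{w-\frac12}\prod_v\Psi_v(w,W_{\phi_v}).\label{Hecke}
\end{align}
The powers of $d_F$ come from removing $\delta$ by a change of variables. The first equality in \eqref{RS} holds for every automorphic form $\phi$ on $\X$.

\subsection{Inner products and weights}
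For finite $v$ write $L(s,\pi_v)=\prod_{i=1}^2(1-\alpha_ip_v^{-s})^{-1}$. If $\pi_v$ is ramified, then $\alpha_2=0$ and $\alpha_1\in\{0,\pm p_v^{-1/2}\}$. Following \cite{N} we use the naive adjoint factor, given by $\zeta_v(s)L(s,\Ad,\pi_v)=\prod_{i,j}(1-\alpha_i\alpha_jp_v^{-s})^{-1}$. The Whittaker model of $\pi_v$ has the invariant norm
\begin{equation}\label{localnorm}
\|W\|^2=\frac{\zeta_v(2)}{\zeta_v(1)L(1,\Ad,\pi_v)}\int_{F_v^\times}|W(a(y))|^2\dd^\times y.
\end{equation}
For cuspidal $\pi$, and for $\pi=\pi(\chi)$ with $\chi$ unitary and $\chi^2\neq1$, one has
\begin{equation}\label{norm}
\|\phi\|^2=2d_F^{1/2}\Lambda^*(1,\Ad,\pi)\prod_v\|W_{\phi_v}\|^2.
\end{equation}
This is \cite[Lemma 2.2.3]{MV} in our measures. For cusp forms the constant comes from the residue $d_F^{-1/2}\xi_F^*(1)/(2\xi_F(2))$ of $E(1,|\cdot|^\tau)$ at $\tau=\frac12$. For Eisenstein series it comes from Plancherel's formula on $F_v$, by which the Jacquet integral $W$ of $e_v$ satisfies $\int|W(a(y))|^2\dd^\times y=\zeta_v(1)^2\zeta_v(2)^{-1}\int_{K_v}|e_v|^2$.

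The weight in \eqref{M} is
\begin{equation}\label{H}
H(\pi)=\prod_vH_v(\pi_v),\qquad H_v(\pi_v)=\sum_W\frac{\Psi_v(s,W_{\Phi_v},\overline W)\,\Psi_v(w,W)}{L(s,\Pi_v\times\pi_v)L(w,\pi_v)},
\end{equation}
where $W$ runs over an orthonormal basis adapted to the $K_v$-types. It is the weight of \cite{N}, whose powers of $p_v$ are absorbed by the passage from $\psi_v$ to $\psi_v^0$. The sums are finite if $\Phi$ is $K$-finite. Otherwise we regard them as part of the spectral sum in \eqref{M}, whose absolute convergence we shall prove. By \eqref{RS}, \eqref{Hecke} and \eqref{norm}, applied to each basis vector,
\begin{equation}\label{summand}
2d_F^{3/2}\sum_{\phi\in\mc B(\pi)}\IP{\mc A_s\Phi,\phi}Z(w,\phi)=d_F^{3s+w-2}\,\frac{\Lambda(s,\Pi\times\pi)\Lambda(w,\pi)}{\Lambda^*(1,\Ad,\pi)}H(\pi).
\end{equation}
This is a termwise identity of meromorphic functions of $s$ and $w$.

\subsection{Newforms}\label{newforms}
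Let $v$ be finite. We drop it from the notation. Let $K_0(j)\subset K$ be defined by $k_{21}\in\mf m^j$, let $\pi^{(j)}$ be the space of $K_0(j)$-fixed Whittaker functions, and let $c(\pi)$ be the conductor exponent. By Casselman \cite{Cas}, $\pi^{(j)}$ has the basis $a(\varpi^{-i})W_\pi$, $0\le i\le j-c(\pi)$. The newform $W_\pi$ satisfies $W_\pi(a(\varpi^\mu))=p^{-\mu/2}\lambda_\pi(\mu)$, where $\sum_\mu\lambda_\pi(\mu)p^{-\mu s}=L(s,\pi)$.

If $\Pi$ is unramified with Satake parameters $\gamma_i$, then $L(s,\Pi\times\pi)=\prod_{i,j}(1-\gamma_i\alpha_jp^{-s})^{-1}$. By Shintani \cite{Shi}, the normalized spherical vector satisfies
$$
W_\Pi(\diag(\varpi^{\mu+\nu},\varpi^\nu,1))=p^{-\mu-\nu}\lambda_\Pi(\mu,\nu).
$$
Here $\lambda_\Pi(\mu,\nu)$ is the Schur polynomial of weight $(\mu+\nu,\nu,0)$ in the $\gamma_i$ if $\mu,\nu\ge0$, and is zero otherwise. By Blomer and Brumley \cite{BB}, we have $|\alpha_j|\le p^{7/64}$, and we may assume that $\theta\le\frac5{14}$. We put $\eta=\theta+\epsilon$ with $0<\epsilon<\frac1{100}$, so that
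\begin{equation}\label{ram}
\lambda_\Pi(\mu,\nu)\ll_\epsilon p^{(\mu+\nu)\eta},\qquad \eta+\tfrac7{64}<\tfrac12.
\end{equation}

Finally, at any place where $\Pi_v$ and $\pi_v$ are unramified, the spherical vectors satisfy
\begin{equation}\label{unram}
\|W_{\pi_v}\|=1,\qquad\Psi_v(w,W_{\pi_v})=L(w,\pi_v),\qquad\Psi_v(s,W_{\Pi_v},\overline{W_{\pi_v}})=L(s,\Pi_v\times\pi_v).
\end{equation}
At infinity these equalities fix the normalizations, with $W_{\Pi_v}$ independent of $\pi_v$. The last one is then Stade's formula \cite{Sta}; see \cite{Hum} for a treatment of both real and complex places.

\section{Abstract reciprocity}\label{abstract}

\begin{prop}\label{weyl}
For all $s,w\in\Cc$ we have $\mc A_s\Phi\in\mc S_0$, with bounds locally uniform in $s$, and
$$
I(w,\mc A_s\Phi)=I(w',\mc A_{s'}\check\Phi).
$$
\end{prop}

\begin{proof}
For $t=\diag(t_1,t_2,t_3)$ and $g$ in a compact set, we have $\Phi(tg)\ll_A(\max_{i,j}|t_i/t_j|)^{-A}$. Indeed, left invariance under permutation matrices reduces us to $|t_1|\ge|t_2|\ge|t_3|$, where this is the rapid decay of cusp forms. The same bound holds for the derivatives of $\Phi$. So $\mc A_s\Phi$ and its derivatives decay rapidly. If $\phi$ spans a one-dimensional representation, then $W_\phi=0$, and the entire function $\IP{\mc A_s\Phi,\phi}$ vanishes by \eqref{RS}.

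Writing $t=\diag(uy,u,1)$, we find
$$
I(w,\mc A_s\Phi)=\int\Phi(t)\,|t_1|^{s+w-1}|t_2|^{s-w}|t_3|^{1-2s}\dd t,
$$
where $t$ runs over the adelic quotient of the diagonal torus of $\PGL(3)$. Now $\Phi(\sigma_{23}t\sigma_{23})=\check\Phi(t)$, and \eqref{dual} is the substitution that exchanges the last two exponents.
\end{proof}

\section{Spectral expansion of the period}\label{spectral}

Let $I_>$ and $I_<$ be the parts of the integral $I$ over $|y|>1$ and $|y|<1$.

\begin{lem}\label{strip}
Let $\phi$ be a cusp form or a unitary Eisenstein series. Then, with absolutely convergent integrals,
$$
Z(w,\phi)=\begin{cases}I(w,\phi-\phi^+)&\text{if }\Ree(w)>1,\\ I(w,\phi-\phi^+-\phi^-)&\text{if }0<\Ree(w)<1.\end{cases}
$$
\end{lem}

\begin{proof}
For $\Ree(w)>1$ we have
\begin{equation}\label{split}
Z(w,\phi)=I_>(w,\phi-\phi^+)+I_<(w,\phi-\phi^-)-I_<(w,\phi^+)+I_<(w,\phi^-).
\end{equation}
The first two terms are entire, by \eqref{flip} and the rapid decay of $\phi-\phi^+$ in the cusp. The third converges for $\Ree(w)>0$, by \eqref{const}. The integrand of the fourth is a combination of characters $\omega(y)|y|^z$, with $\omega$ normalized and $\Ree(z)=\Ree(w)-1$. The integral of such a character over $|y|<1$ is $\mathbf 1_{\omega=1}V/z$ when $\Ree(z)>0$. Its integral over $|y|>1$ is $-\mathbf 1_{\omega=1}V/z$ when $\Ree(z)<0$. So the fourth term becomes $-I_>(w,\phi^-)$ for $\Ree(w)<1$.
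\end{proof}

The next lemma allows us to integrate \eqref{specthm} term by term.

\begin{lem}\label{majorant}
Let $f\in\mc S_0$. Uniformly for $k\in K$,
\begin{align}
\int|\IP{f,\phi}|\,|(\phi-\phi^+)(a(y)k)|\dd\phi&\ll_A|y|^{-A}&&(|y|\ge1),\label{maj1}\\
\int|\IP{f,\phi}|\,|\phi^+(a(y)k)|\dd\phi&\ll|y|^{1/2}\big(1+\big|\log|y|\big|\big)&&(y\in\Aa^\times).\label{maj2}
\end{align}
The constants depend on $f$ only through its level and a bound for one norm $\|\Delta^mf\|_2$.
\end{lem}

\begin{proof}
Let $\ell$ be a linear form built from values and compact integrals of derivatives. Suppose that $|\ell(h)|\le C\|\Delta^mh\|_2$ for all $h$ of the same principal congruence level as $f$. We claim that
\begin{equation}\label{phase}
\int|\IP{f,\phi}\,\ell(\phi)|\dd\phi\le C\|\Delta^mf\|_2.
\end{equation}
It suffices to integrate over finitely many cusp forms and finitely many compact segments of Eisenstein series. The left side is then $\ell(h)$, where $h=\int\varepsilon(\phi)\IP{f,\phi}\phi\dd\phi$ with suitable $|\varepsilon(\phi)|\le1$. As $\Delta^mh=\int\varepsilon(\phi)\IP{\Delta^mf,\phi}\phi\dd\phi$, we have $\|\Delta^mh\|_2\le\|\Delta^mf\|_2$. This proves the claim, and \eqref{maj1} follows from \eqref{approx}.

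For \eqref{maj2}, write $y=by_r$ modulo $F^\times$, with $r=\log|y|$ and $b$ in a fixed compact set. By \eqref{const}, the function $g_\phi(r)=\exp(-r/2)\,\phi^+(a(by_r)k)$ satisfies $g_\phi''=-t^2g_\phi$ with $t$ real. Therefore
$$
|g_\phi(r)|\le|g_\phi(0)|+|r|\,|g_\phi'(0)|.
$$
The linear forms $g_\phi(0)$ and $g_\phi'(0)$ involve $\phi$ only on a fixed compact set, so \eqref{phase} applies to them by \S\ref{sobolev}.
\end{proof}

\begin{prop}\label{expansion}
Let $f\in\mc S_0$. Then $I(w,f^+)$ converges absolutely for $\Ree(w)>0$, and $I(w,f^-)$ for $\Ree(w)<1$. Moreover, with absolute convergence on the left,
$$
\int\IP{f,\phi}Z(w,\phi)\dd\phi=\begin{cases}I(w,f)-I(w,f^+)&\text{if }\Ree(w)>1,\\ I(w,f)-I(w,f^+)-I(w,f^-)&\text{if }0<\Ree(w)<1.\end{cases}
$$
\end{prop}

\begin{proof}
By \eqref{phase}, the integral $\int|\IP{f,\phi}\phi|\dd\phi$ is locally bounded. So constant terms may be taken termwise in \eqref{specthm}. Thus $f^+(a(y))\ll|y|^{1/2-\epsilon}$ for $|y|\le1$, by \eqref{maj2}, and $f^+(a(y))$ decays rapidly as $|y|\to\infty$. With \eqref{flip}, this gives the first assertion.

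For $|y|\ge1$, Lemma \ref{majorant} and \eqref{flip} bound the contributions of $\phi-\phi^+$ and $\phi^-$ by $|y|^{-A}$ and $|y|^{-1/2+\epsilon}$. For $|y|\le1$, they bound those of $\phi-\phi^-$, $\phi^+$ and $\phi^-$ by $|y|^A$, $|y|^{1/2-\epsilon}$ and $|y|^{-1/2-\epsilon}$. Hence
\begin{align*}
\int|\IP{f,\phi}|\,|(\phi-\phi^+)(a(y))|\dd\phi&\ll\min\big(|y|^{-1/2-\epsilon},|y|^{-A}\big),\\
\int|\IP{f,\phi}|\,|(\phi-\phi^+-\phi^-)(a(y))|\dd\phi&\ll\min\big(|y|,|y|^{-1}\big)^{1/2-\epsilon}.
\end{align*}
For small $\epsilon$ and large $A$, these majorants are integrable against $|y|^{\Ree(w)-1/2}\,\mathrm d^\times y$ in the two respective ranges. We conclude by Lemma \ref{strip} and Fubini's theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{expansion} to $f=\mc A_s\Phi$ and use \eqref{summand}. We find that $2d_F^{3/2}I(w,\mc A_s\Phi)$ equals $(\mc M+\mc D^+)_{s,w}(\Phi)$ if $\Ree(w)>1$, and $(\mc M+\mc D^++\mc D^-)_{s,w}(\Phi)$ if $0<\Ree(w)<1$. Both parts now follow from Proposition \ref{weyl}.
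\end{proof}

All the bounds are locally uniform in $(s,w)$. In particular $\mc D^+_{s,w}(\Phi)$ is holomorphic for $\Ree(w)>0$, and $\mc D^-_{s,w}(\Phi)$ is holomorphic for $\Ree(w)<1$.

\section{Local computations}\label{local}

From now on $\Pi$ is everywhere unramified. Let $\Phi^0$ be the vector with local Whittaker functions $W_{\Pi_v}$. The vector $\Phi=\Phi^{\mf q,\mf l}$ agrees with $\Phi^0$ away from $\mf{ql}$. If $v(\mf q)=n\ge1$ or $v(\mf l)=m\ge1$, it is given respectively by
$$
W_{\Phi_v}=p_v^{-n}\sum_{\beta\in\mf m_v^{-n}/\mf o_v}u_{13}(\beta)W_{\Pi_v},\qquad
W_{\Phi_v}=p_v^{-m}\sum_{\beta\in\mf m_v^{-m}/\mf o_v}u_{12}(\beta)W_{\Pi_v}.
$$
The matrix $\sigma_{23}$ fixes $\Phi^0$ and exchanges $u_{12}$ and $u_{13}$. Hence
\begin{equation}\label{swap}
\sigma_{23}\Phi^{\mf q,\mf l}=\Phi^{\mf l,\mf q}.
\end{equation}
We fix a place $v$ and omit it from the notation.

\subsection{The places $v\nmid\mf q$}

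\begin{prop}\label{away}
Let $v\nmid\mf q$. Then $H_v(\pi)=0$ if $\pi$ is ramified. If $\pi$ is unramified, then $H_v(\pi)=1$ for $v\nmid\mf l$, and $H_v(\pi)=p^{-mw}\big(\lambda_\pi(m)-p^{-w}\lambda_\pi(m-1)\big)$ for $v\mid\mf l$.
\end{prop}

\begin{proof}
The form $W\mapsto\Psi(s,W_\Pi,\overline W)/L(s,\Pi\times\pi)$ is $K$-invariant. So it vanishes if $\pi$ is ramified, and equals $\IP{W_\pi,W}$ otherwise, by \eqref{unram}. This settles the case $v\nmid\mf l$, including $v\mid\infty$.

Translating $W_\Pi$ by $u_{12}(\beta)$ changes the form into $0$ or $\IP{n(\beta)W_\pi,W}$ respectively. The average over $\beta$ multiplies $W_\pi(a(y))$ by the indicator function of $\mf m^m$. Hence, for unramified $\pi$,
$$
H_v(\pi)=L(w,\pi)^{-1}\sum_{\mu\ge m}\lambda_\pi(\mu)p^{-\mu w},
$$
and the Hecke recursion gives the result.
\end{proof}

\subsection{The places $v\mid\mf q$}

\begin{prop}\label{level}
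Let $n=v(\mf q)\ge1$ and $\Ree(s),\Ree(w)\ge\frac12$. Then
\begin{enumerate}[(i)]
\item $H_v(\pi)=0$ if $c(\pi)>n$;
\item $H_v(\pi)=p^{-n}(1-p^{-1})$ if $c(\pi)=n$;
\item $H_v(\pi)\ll_\epsilon(n+1)^4p^{n(\eta-1)}$ in all cases.
\end{enumerate}
\end{prop}

\begin{proof}
Translation by $u_{13}(\beta)$ multiplies $W_\Pi\sm{h&\\&1}$ by $\psi^0(\beta h_{21})$. So the average over $\beta$ imposes the condition $h_{21}\in\mf m^n$. For $h=\varpi^\nu a(\varpi^\mu)k$ this means that $k\in K_0(j)$, where $j=\max(n-\nu,0)$. With $P_j$ the orthogonal projection onto $\pi^{(j)}$, we obtain
\begin{equation}\label{iwasawa}
\Psi(s,W_\Phi,\overline W)=\sum_{\mu,\nu\ge0}\lambda_\Pi(\mu,\nu)\,p^{-2\nu s-\mu(s-\frac12)}\vol(K_0(j))\,\overline{P_jW(a(\varpi^\mu))}.
\end{equation}
Since $j\le n$, the sum in \eqref{H} may be taken over an orthonormal basis of $\pi^{(n)}$. This proves (i).

If $c(\pi)=n$, then $\pi^{(n)}=\Cc W_\pi$ and only $\nu=0$ contributes. As $\lambda_\pi(\mu)=\alpha_1^\mu$, the value of \eqref{iwasawa} at $W_\pi$ is $\vol(K_0(n))L(s,\Pi\times\pi)$, and $\|W_\pi\|^2=\zeta_v(2)$. Now (ii) follows from $\vol(K_0(n))=p^{-n}(1+p^{-1})^{-1}$.

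For (iii), let $W\in\pi^{(j)}$ with $\|W\|\le1$. By \S\ref{newforms},
$$
Q(T):=(1-\alpha_1p^{-1/2}T)(1-\alpha_2p^{-1/2}T)\sum_{\mu\ge0}W(a(\varpi^\mu))T^\mu
$$
is a polynomial of degree at most $j$. The factor in front of the integral in \eqref{localnorm} is $\asymp1$. Hence $W(a(\varpi^\mu))\ll1$, and the coefficients of $Q$ are $O(1)$. It follows that
$$
\frac{\Psi(w,W)}{L(w,\pi)}=Q(p^{\frac12-w})\ll j+1,\qquad\sum_{\mu\ge0}|W(a(\varpi^\mu))|\,p^{\mu\eta}\ll(j+1)p^{j\eta}.
$$
For the second bound we divide $Q$ by the two linear factors and expand in geometric series, which converge at $|T|=p^\eta$ by \eqref{ram}. We apply this bound to $P_jW$ in \eqref{iwasawa}, and use $\vol(K_0(j))\le p^{-j}$ and $\nu+j=\max(n,\nu)$. For a unit vector $W\in\pi^{(n)}$ this gives
$$
\Psi(s,W_\Phi,\overline W)\ll_\epsilon(n+1)\sum_{\nu\ge0}p^{\max(n,\nu)(\eta-1)}\ll(n+1)^2p^{n(\eta-1)}.
$$
Finally, $\dim\pi^{(n)}\le n+1$ and $L(s,\Pi\times\pi)^{-1}\ll1$.
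\end{proof}

Multiplying over all places and using the divisor bound, we obtain \eqref{weight} and \eqref{hq}.

\section{The degenerate terms}\label{degenerate}

\subsection{Unfolding}
For any factorable $\Phi\in\Pi$, define a function $J(z,\Phi)$ of $z=(z_1,z_2)$ by the first of the equalities
\begin{equation}\label{DJ}
\begin{aligned}
\mc D^+_{s,w}(\Phi)&=J\big((s+w,\,1+w-s),\ \sigma_{23}\Phi\big),\\
\mc D^-_{s,w}(\Phi)&=J\big((1+s-w,\,2-s-w),\ \sigma_{23}\sigma_{12}\Phi\big).
\end{aligned}
\end{equation}
The second then holds because $\mc D^-_{s,w}(\Phi)=\mc D^+_{s,1-w}(\sigma_{12}\Phi)$, by \eqref{flip}. By Section \ref{spectral}, $J$ is holomorphic for $\Ree(z_1+z_2)>1$.

Write $t=\diag(y_1y_2,y_2,1)$ and $\chi_z(t)=|y_1|^{z_1-1}|y_2|^{z_2-1}$, where $y_1,y_2$ now denote arbitrary ideles. Conjugating by $\sigma_{23}$ as in Proposition \ref{weyl}, we get
$$
J(z,\Phi)=2d_F^{3/2}\int_{(F^\times\bs\Aa^\times)^2}\int_{F\bs\Aa}\Phi(u_{13}(x)t)\dd x\ \chi_z(t)\dd t.
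$$
Insert \eqref{fourier}. The term of index $\gamma$ acquires the factor $\psi(\gamma_{21}x)$, so only the diagonal $\gamma$ survive, and they unfold the outer integral. For large $\Ree(z_1)$ and $\Ree(z_2)$ the result converges absolutely, by the gauge estimates \cite[\S2]{JPSS}, and
\begin{equation}\label{euler}
J(z,\Phi)=2d_F^{z_1+z_2-\frac12}\prod_vJ_v(z,W_{\Phi_v}),\qquad J_v(z,W):=\int_{(F_v^\times)^2}W(t)\chi_z(t)\dd t.
\end{equation}

\subsection{Local factors}
Let $v$ be finite and $\Ree(z_1),\Ree(z_2)>\frac12$. Pieri's rule gives $\lambda_\Pi(\mu,\nu)=\lambda_\Pi(\mu,0)\lambda_\Pi(0,\nu)-\lambda_\Pi(\mu-1,0)\lambda_\Pi(0,\nu-1)$, and hence Bump's identity \cite{Bump}
$$
J_v(z,W_\Pi)=\sum_{\mu,\nu\ge0}\lambda_\Pi(\mu,\nu)p^{-\mu z_1-\nu z_2}=\frac{L(z_1,\Pi_v)L(z_2,\widetilde\Pi_v)}{\zeta_v(z_1+z_2)}\asymp1.
$$
Put $\kappa_{ij}(\beta)=J_v(z,u_{ij}(\beta)W_\Pi)/J_v(z,W_\Pi)$. This equals $1$ for $|\beta|\le1$.

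\begin{lem}\label{kappa}
The $\kappa_{ij}(\beta)$ below are holomorphic for $\Ree(z_1),\Ree(z_2)>\frac12$. For $|\beta|>1$ they satisfy
\begin{align*}
\kappa_{13}(\beta)&=1,&\kappa_{i,i+1}(\beta)&\ll_\epsilon|\beta|^{\eta-\min(1,\Ree z_i)}\quad(i=1,2),\\
\kappa_{31}(\beta)&=|\beta|^{z_1+z_2-2},&\kappa_{32}(\beta)&=|\beta|^{2z_2-z_1-1}\kappa_{23}(\beta).
\end{align*}
\end{lem}

\begin{proof}
Translation by $u_{13}(\beta)$ does not change $W_\Pi(t)$, and translation by $u_{i,i+1}(\beta)$ multiplies it by $\psi^0(\beta y_i)$. Let $|\beta|=p^k$. The mean of $\psi^0(\beta y_i)$ over $v(y_i)=\nu$ is $1$ for $\nu\ge k$, is $-1/(p-1)$ for $\nu=k-1$, and vanishes otherwise. With $x=\min(1,\Ree z_i)$, we deduce from \eqref{ram} that
$$
\kappa_{i,i+1}(\beta)\ll_\epsilon p^{k(\eta-x)}+p^{-1}p^{(k-1)(\eta-x)}\ll p^{k(\eta-x)}.
$$
For the negative roots we use
$$
\begin{pmatrix}1&\\\beta&1\end{pmatrix}=\begin{pmatrix}\beta^{-1}&\\&\beta\end{pmatrix}\begin{pmatrix}1&\beta\\&1\end{pmatrix}\begin{pmatrix}&-1\\1&\beta^{-1}\end{pmatrix},
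$$
where the last matrix lies in $K$. A change of variable in $t$ gives
$$
\kappa_{31}(\beta)=\chi_z(\diag(\beta,1,\beta^{-1}))\,\kappa_{13}(\beta),\qquad\kappa_{32}(\beta)=\chi_z(\diag(1,\beta,\beta^{-1}))\,\kappa_{23}(\beta),
$$
with $\chi_z$ extended trivially to the centre. All the integrals converge absolutely and locally uniformly, so they are holomorphic.
\end{proof}

\begin{prop}\label{Dbound}
If $\frac12\le\Ree(s)\le\Ree(w)$ and $\Ree(s+w)<\frac32$, then, uniformly in $\mf l$,
$$
\mc D^\pm_{s,w}(\Phi^{\mf q,\mf l})\ll_{s,w,\epsilon}(N\mf q)^{\theta-1+\epsilon}.
$$
\end{prop}

\begin{proof}
Permutation matrices fix $\Phi^0$ and permute the $u_{ij}$. So, by \eqref{euler}, each right-hand side in \eqref{DJ} equals $J(z,\Phi^0)$ times a product over $v\mid\mf{ql}$ of averages of $\kappa_{ij}(\beta)$. This identity of holomorphic functions persists for $\Ree(z_1),\Ree(z_2)>\frac12$, and both points $z$ in \eqref{DJ} lie in that domain. At the first point $\Ree(z_1)\ge1$. At the second, $\Ree(z_2)\le1$ and $z_2-z_1-1=-2s$. By Lemma \ref{kappa}, the functions to be averaged are as follows for $|\beta|>1$:
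$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
&v\mid\mf q&v\mid\mf l\\\hline
\mc D^+&\kappa_{12}(\beta)\ll_\epsilon|\beta|^{\eta-1}&\kappa_{13}(\beta)=1\\
\mc D^-&\kappa_{32}(\beta)\ll_\epsilon|\beta|^{\eta-2\Ree(s)}&\kappa_{31}(\beta)=|\beta|^{1-2w}
\end{array}
$$
Each average at $v\mid\mf l$ therefore has modulus at most $1$. Each average at $v\mid\mf q$ is
$$
\ll_\epsilon p^{-n}\sum_{k=0}^np^k\,p^{k(\eta-1)}\le(n+1)p^{n(\eta-1)}.
$$
As $J(z,\Phi^0)$ does not depend on $\mf q$ or $\mf l$, the divisor bound completes the proof.
\end{proof}

\subsection{Comparison with the residual term}
We now have a reciprocity formula with the required error term. It remains only to match our notation with \eqref{R}.

\begin{prop}\label{residue}
If $\Phi$ is $K$-finite and $0<\Ree(w)<1$, then $\mc R_{s,w}(\Phi)=\mc D^-_{s,w}(\Phi)$.
\end{prop}

\begin{proof}
Put $f=\mc A_s\Phi$ and $E(e,\tau)=E(e,|\cdot|^\tau)$. By \eqref{summand},
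$$
G(\tau)=\frac{d_F^{3/2}}{V}\sum_eZ(w,E(e,\tau))\int_\X f\,E(\overline e,-\tau),
$$
where $e$ runs over an orthonormal basis of the finitely many $K$-types of $L^2((B(\Aa)\cap K)\bs K)$ that occur in $f$. So $G$ is meromorphic. It is even, since $\pi(|\cdot|^{it})\simeq\pi(|\cdot|^{-it})$.

In \eqref{split} with $\phi=E(e,\tau)$, the first two terms are holomorphic in $\tau$ wherever $E(e,\tau)$ is. By \eqref{const}, with $M=M(|\cdot|^\tau)$, the other two add up to
$$
V\left(-\frac{e(1)}{w+\tau}-\frac{Me(1)}{w-\tau}+\frac{e(\sigma)}{w-1-\tau}+\frac{Me(\sigma)}{w-1+\tau}\right).
$$
For generic $w$ the residue at $\tau=w-1$ is thus $-Ve(\sigma)$, and
$$
\mc R_{s,w}(\Phi)=-2\res_{\tau=w-1}G(\tau)=2d_F^{3/2}\sum_ee(\sigma)\int_\X f\,E(\overline e,1-w).
$$
For $\Ree(w)<\frac12$ we may unfold the Eisenstein series. The last sum becomes
$$
\sum_ee(\sigma)\int_K\overline{e(k)}\int_{F^\times\bs\Aa^\times}f^+(a(y)k)|y|^{\frac12-w}\dd^\times y\dd k=\int_{F^\times\bs\Aa^\times}f^+(a(y)\sigma)|y|^{\frac12-w}\dd^\times y,
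$$
which is $I(w,f^-)$ by \eqref{flip}. The finite sum is meromorphic in $w$, and $I(w,f^-)$ is holomorphic for $\Ree(w)<1$. So they agree in the whole strip.
\end{proof}

\section{Conclusion}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{central}]
Consider the region
$$
\tfrac12\le\Ree(s)\le\Ree(w),\qquad\Ree(s+w)<\tfrac32.
$$
It contains the region of the theorem, and $\frac12\le\Ree(w)<1$ on it. It is stable under \eqref{dual}, because $2s'-1=w-s$, $w'-s'=2s-1$ and $s'+w'=s+w$. Hence Theorem \ref{main}(ii) applies to $\Phi^{\mf q,\mf l}$. By \eqref{swap} and Proposition \ref{residue}, it is the asserted identity. Proposition \ref{Dbound}, used at $(s,w,\mf q,\mf l)$ and at $(s',w',\mf l,\mf q)$, gives
$$
\mc N_0\ll_{s,w,\epsilon}(N\mf q)^{\theta-1+\epsilon}+(N\mf l)^{\theta-1+\epsilon},
$$
which is the asserted bound.
\end{proof}

\begin{rmk}
At $s=w=\frac12$, both points in \eqref{DJ} are $z=(1,1)$, and $\kappa_{13}=\kappa_{31}=1$. So $\mc D^+$ and $\mc D^-$ coincide when $\mf q=(1)$. This explains why the degenerate and residual terms, computed separately in \cite[\S10.1]{N}, contribute equal halves of the main term in \cite[Corollary 1.3]{N}.
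\end{rmk}

\begin{thebibliography}{JPSS79}

\bibitem[BB11]{BB}
V.~Blomer and F.~Brumley.
\newblock On the Ramanujan conjecture over number fields.
\newblock {\em Ann. of Math. (2)}, 174:581--605, 2011.

\bibitem[BK19]{BK}
V.~Blomer and R.~Khan.
\newblock Twisted moments of $L$-functions and spectral reciprocity.
\newblock {\em Duke Math. J.}, 168:1109--1177, 2019.

\bibitem[Boi26]{Boi}
P.~Boisseau.
\newblock The fine spectral expansion of the Rankin--Selberg period.
\newblock arXiv:2601.02542.

\bibitem[Bum84]{Bump}
D.~Bump.
\newblock {\em Automorphic forms on $\GL(3,\Rr)$}.
\newblock Lecture Notes in Math. 1083, Springer, 1984.

\bibitem[Cas73]{Cas}
W.~Casselman.
\newblock On some results of Atkin and Lehner.
\newblock {\em Math. Ann.}, 201:301--314, 1973.

\bibitem[Cog07]{Cog}
J.~W. Cogdell.
\newblock $L$-functions and converse theorems for $\GL_n$.
\newblock In {\em Automorphic forms and applications}, IAS/Park City Math. Ser. 12, pages 97--177. Amer. Math. Soc., 2007.

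\bibitem[GJ79]{GJ}
S.~Gelbart and H.~Jacquet.
\newblock Forms of $\GL(2)$ from the analytic point of view.
\newblock {\em Proc. Sympos. Pure Math.}, 33(1):213--251, 1979.

\bibitem[Hum25]{Hum}
P.~Humphries.
\newblock Archimedean newform theory for $\GL_n$.
\newblock {\em J. Inst. Math. Jussieu}, 24:41--116, 2025.

\bibitem[JN21]{JN}
S.~Jana and R.~Nunes.
\newblock Spectral reciprocity for $\GL(n)$ and simultaneous non-vanishing of central $L$-values.
\newblock arXiv:2111.02297.

\bibitem[JPSS79]{JPSS}
H.~Jacquet, I.~I. Piatetski-Shapiro, and J.~Shalika.
\newblock Automorphic forms on $\GL(3)$. I, II.
\newblock {\em Ann. of Math. (2)}, 109:169--258, 1979.

\bibitem[Mia21]{Miao}
X.~Miao.
\newblock Spectral reciprocity for the product of Rankin--Selberg $L$-functions.
\newblock arXiv:2110.11529.

\bibitem[Mot93]{Mot}
Y.~Motohashi.
\newblock An explicit formula for the fourth power mean of the Riemann zeta-function.
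\newblock {\em Acta Math.}, 170:181--220, 1993.

\bibitem[MV10]{MV}
P.~Michel and A.~Venkatesh.
\newblock The subconvexity problem for $\GL_2$.
\newblock {\em Publ. Math. IH\'ES}, 111:171--271, 2010.

\bibitem[MW95]{MW}
C.~M{\oe}glin and J.-L. Waldspurger.
\newblock {\em Spectral decomposition and Eisenstein series}.
\newblock Cambridge Tracts in Math. 113, Cambridge University Press, 1995.

\bibitem[Nun23]{N}
R.~M. Nunes.
\newblock Spectral reciprocity via integral representations.
\newblock {\em Algebra Number Theory}, 17, 2023. Numbering follows arXiv:2002.01993.

\bibitem[Shi76]{Shi}
T.~Shintani.
\newblock On an explicit formula for class-1 ``Whittaker functions'' on $\GL_n$ over $\mf P$-adic fields.
\newblock {\em Proc. Japan Acad.}, 52:180--182, 1976.

\bibitem[Sta01]{Sta}
E.~Stade.
\newblock Mellin transforms of $\GL(n,\Rr)$ Whittaker functions.
\newblock {\em Amer. J. Math.}, 123:121--161, 2001.

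\bibitem[Tit86]{Tit}
E.~C. Titchmarsh.
\newblock {\em The theory of the Riemann zeta-function}.
\newblock Second edition, Oxford University Press, 1986.

\bibitem[Yan25]{Yang}
L.~Yang.
\newblock Spectral reciprocity: a Fourier-analytic approach.
\newblock arXiv:2512.03305.

\bibitem[Zac19]{Zac}
R.~Zacharias.
\newblock Periods and reciprocity I.
\newblock {\em Int. Math. Res. Not.}, rnz100, 2019.

\end{thebibliography}
\end{document}
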